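\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\intX}{\operatorname{int}(X)}

\title[Elliptic integrals and Green's function on tori]{Elliptic integrals, hyperbolic components, and Green's function on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{BMMS}, Bogdanov, Mamayusupov, Mukherjee and Schleicher described the hyperbolic components of the antiholomorphic family whose fixed points are the critical points of the Green's function on a torus. We give a simpler proof of their theorem. In the plane of the modular lambda function, the type of the fixed point at a half-period is the sign of a function that increases along semicircles. The topology of the components and of their boundaries can be read off from this. The parametrizations by Koenigs ratio and by Ecalle height then come from a single explicit deformation, without surgery or Blaschke product models.
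\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau$ be a point of the upper half plane $\HH$, and let $\Lambda_\tau=\ZZ+\tau\ZZ$. The Green's function of the flat torus $\CC/\Lambda_\tau$ is the solution with mean zero of
\[
\Delta G=-\delta_0+\frac{1}{\Im\tau}.
\]
It is even, so the three half-periods are critical points. Lin and Wang \cite{LW} showed that the existence of further critical points decides the solvability of a mean field equation, and that there is at most one further pair. Thus $\HH=X\sqcup Y$, where $G$ has three critical points for $\tau\in X$ and five for $\tau\in Y$.

Bergweiler and Eremenko \cite{BeEr} reproved this count by viewing the critical points of $G$ as the fixed points of an antiholomorphic meromorphic map $g_\tau$ of the plane. The induced map $\widetilde g_\tau$ on the torus has two critical points and no asymptotic values. It is \emph{hyperbolic} if both critical orbits converge to attracting cycles. The hyperbolic parameters form the set $\intX\cup Y$, whose components are the \emph{hyperbolic components}. A \emph{center} is a parameter for which $g_\tau$ has a super-attracting fixed point.

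Our aim is a simple proof of the main theorem of \cite{BMMS}. We state it with the dynamical parametrizations spelled out; the two invariants are defined in Section~\ref{invariants}. Boundaries are taken in $\HH$, and \emph{unbounded} means, as in \cite{BMMS}, not relatively compact in $\HH$.

\begin{theorem}[Hyperbolic components and their boundaries]\label{main}
Let $H$ be a hyperbolic component. Put $N=2$ if $H\subset\intX$, and $N=3$ if $H\subset Y$.
\begin{enumerate}
\item $H$ is simply connected and unbounded.
\item $\partial H$ consists of $N$ disjoint simple real-analytic arcs of parabolic parameters. Each of them converges at both ends to the boundary of $\HH$.
\item $H$ has exactly one center. The Koenigs ratio is a branched covering of degree $N$ from $H$ onto the unit disc $\DD$. It is ramified only at the center, and real-analytic elsewhere.
\item The critical Ecalle height maps each arc of $\partial H$ homeomorphically onto $\RR$, with real-analytic inverse.
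\end{enumerate}
\end{theorem}

The proof in \cite{BMMS} identifies $H$ with a space of Blaschke products by quasiconformal surgery, following \cite{NS}. It produces the arcs by a second quasiconformal construction, and counts them by studying how periodic points merge. The topological assertions, which answer a conjecture of \cite{LW}, were obtained independently by Chen, Kuo, Lin and Wang \cite{CKLW} by means of non-linear PDE and modular forms. Later, Eremenko, Gabrielov, Mondello and Panov \cite{EGMP} counted a more general class of such arcs, and proved their analyticity, through the moduli spaces of Lam\'e functions.

Here the arcs are found first, by calculus. In terms of the modular lambda function $m$ and the complete elliptic integrals, the criterion of \cite{BeEr} says that the half-period $1/2$ is attracting when $v=\Re\big((K'-E')/E\big)$ is negative. Legendre's relation gives
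\[
\frac{\partial v}{\partial\arg m}=\frac{\pi}{4}\Im\frac{1}{E^2},
\]
which is positive for $\Im m>0$ by inspection of the integral $E$. So each arc is a graph in polar coordinates, and (1) and (2) follow. For (3) and (4) we arrange the deformations into a group action with open orbits. Connectedness then takes the place of surgery, and the degree $N$ comes from a local computation at the square and hexagonal tori. Apart from the fixed point count of \cite{BeEr}, on which \cite{BMMS} also rests, we quote only textbook results.

Several ingredients are borrowed. Up to normalization, $i(K'-E')/E$ is the period ratio $a_D/a$ of Seiberg--Witten theory, where $v=0$ is known as the curve of marginal stability; arguments that this curve is simple were given in \cite{Fa,AFS}. Changing the two invariants by a quasiconformal map of the linearizing plane is the method of \cite{NS,MNS,BMMS}, and our map is a smooth variant of the shear used in \cite{BMMS}. The heat equation was used to vary $\tau$ in \cite{LW}.

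Section~\ref{family} introduces the maps. Section~\ref{topology} contains the whole topological argument. We define the two invariants in Section~\ref{invariants}, and show in Section~\ref{param} that they are parametrizations.

\section{The family $g_\tau$, and its Multipliers}\label{family}

Let $\wp$ and $\zeta$ be the Weierstrass functions of $\Lambda_\tau$, and let $\theta_1$ be the odd theta function with zero set $\Lambda_\tau$. We write
\[
y=\Im\tau,\quad p_1=\tfrac12,\quad p_2=\tfrac\tau2,\quad p_3=\tfrac{1+\tau}2,\quad e_j=\wp(p_j),\quad \eta=\zeta(z+1)-\zeta(z),
\]
and $u(z)=\theta_1'(z)/\theta_1(z)=\zeta(z)-\eta z$. Up to an additive constant,
$G(z)=-\frac1{2\pi}\log|\theta_1(z)|+\frac{1}{2y}(\Im z)^2$. If gradients are regarded as complex numbers, the map of \cite{BeEr} is
\begin{equation}\label{map}
g(z)=g_\tau(z)=\overline{z+\frac y\pi u(z)}=z-2y\,\nabla G(z).
\end{equation}
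It has simple poles at the lattice points. Elsewhere $g(z+\xi)=g(z)+\overline{\mu(z)\xi}+O(\xi^2)$, with
\begin{equation}\label{mult}
\mu(z)=1+\frac y\pi u'(z)=1-\frac y\pi\big(\wp(z)+\eta\big).
\end{equation}
At a fixed point, the holomorphic map $g^{\circ2}$ has multiplier $|\mu|^2$. The fixed point is \emph{attracting}, \emph{parabolic} or \emph{repelling} according as $|\mu|<1$, $|\mu|=1$ or $|\mu|>1$, and \emph{super-attracting} if $\mu=0$.

Since $y$ is the area of the torus, the last expression in \eqref{map} shows that every similarity of the plane taking $\Lambda_\tau$ onto $\Lambda_{\tau'}$ conjugates $g_\tau$ to $g_{\tau'}$. This includes similarities that reverse orientation. In particular, the modular group and the reflection $\tau\mapsto-\overline\tau$ preserve $X$ and $Y$. Also, $g$ commutes with the group
\[
\Sigma=\{z\mapsto\pm z+\omega:\ \omega\in\Lambda_\tau\}.
\]
By \eqref{mult}, the critical points of $g$ form a single $\Sigma$-orbit.

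We shall use the following statement about individual maps. It is the theorem of \cite{BeEr}, in the form established in \S2 of that paper.

\begin{theorem}[Bergweiler--Eremenko]\label{BE}
If some half-period is not repelling, then the three half-periods are the only fixed points of $g_\tau$ modulo $\Lambda_\tau$, so that $\tau\in X$. Otherwise there are exactly two more fixed points $\pm p$, both attracting, and $\tau\in Y$.
\end{theorem}

\section{Simple-connectedness and Boundaries of Hyperbolic Components}\label{topology}

Let $T=\{\tau\in\HH:0<\Re\tau<1,\ |\tau-\frac12|>\frac12\}$ be the ideal triangle with vertices $0,1,\infty$. Its sides $S_1,S_2,S_3$ join $0$ to $1$, $1$ to $\infty$, and $\infty$ to $0$, respectively. The images of $\overline T=T\cup S_1\cup S_2\cup S_3$ under the modular group tile $\HH$.

The reflections $\tau\mapsto1-\overline\tau$ and $\tau\mapsto1/\overline\tau$ generate the six symmetries of $T$. The corresponding similarities of lattices are $z\mapsto\overline z$ and $z\mapsto\overline z/\overline\tau$. The first exchanges the indices $2,3$, and the second exchanges the indices $1,2$, both of the sides $S_j$ and of the half-periods $p_j$. Apart from this relabelling, they multiply the distances $|e_j-e_k|$ by a common factor.

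The modular lambda function
\[
m=\frac{e_3-e_2}{e_1-e_2}
\]
maps $T$ conformally onto the upper half plane. It extends homeomorphically to the sides and vertices, and sends $0,1,\infty$ to $1,\infty,0$ \cite[Chapter~7]{Ah}. So $S_3$ corresponds to $0<m<1$, and $S_1$ to $m>1$. With principal square roots, put
\[
K=\int_0^{\pi/2}\frac{dx}{\sqrt{1-m\sin^2x}},\qquad E=\int_0^{\pi/2}\sqrt{1-m\sin^2x}\,dx,
\]
and let $K',E'$ denote the same integrals with $1-m$ in place of $m$. The following formulas are classical (see \cite[Chapter XXII]{WW} and \cite[Chapters 19, 23]{NIST}). They hold on $S_3$, and hence on $T$ by analytic continuation:
\begin{gather}
\tau=iK'/K,\qquad e_1-e_2=4K^2,\qquad e_1+\eta=4KE,\label{periods}\\
EK'+E'K-KK'=\frac\pi2,\label{legendre}\\
\frac{dE}{dm}=\frac{E-K}{2m},\qquad\frac{d(K'-E')}{dm}=-\frac{E'}{2m}.\label{derivatives}
\end{gather}

For $\Im m>0$ the integrand of $E$ lies in the open fourth quadrant, and therefore so does $E$. Moreover, $E$ extends continuously to the real axis, still with $\Re E>0$. The functions $K',E'$ are holomorphic off $(-\infty,0]$. Hence
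\[
v(m)=\Re\frac{K'-E'}{E}
\]
is continuous on $\{Re^{i\phi}:R>0,\ 0\le\phi<\pi\}$.

\begin{lemma}[Monotonicity]\label{monotone}
\mbox{}
\begin{enumerate}
\item For $\tau\in T\cup S_1\cup S_3$, the number $|\mu(p_1)|-1$ has the sign of $v(m)$.
\item For $R>0$, the number $v(R)$ has the sign of $1-R$.
\item $\frac{\partial}{\partial\phi}v(Re^{i\phi})>0$ for $R>0$ and $0<\phi<\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{mult} and \eqref{periods}, on $T$ we have $\mu(p_1)=1-4yKE/\pi$ and $y=\Re(K'/K)$. With \eqref{legendre}, this gives
\[
|\mu(p_1)|^2-1=\frac{16y|KE|^2}{\pi^2}\Re\Big(\frac{K'}K-\frac{\pi}{2KE}\Big)
=\frac{4y|e_1-e_2||E|^2}{\pi^2}\,v(m).
\]
The outer equality extends to $S_1\cup S_3$ by continuity, and the factor in front of $v$ is positive.

(2) For $m=R>0$,
\[
K'-E'=(1-R)\int_0^{\pi/2}\frac{\sin^2x\,dx}{\sqrt{\cos^2x+R\sin^2x}}
\]
is real and has the sign of $1-R$, while $\Re(1/E)>0$.

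(3) By \eqref{derivatives} and \eqref{legendre},
\[
m\frac{d}{dm}\,\frac{K'-E'}E=-\frac{E'E+(K'-E')(E-K)}{2E^2}=-\frac{\pi}{4E^2}.
\]
Multiplying by $i$ and taking real parts, we get $\partial v/\partial\phi=\frac\pi4\Im(E^{-2})$. This is positive, since $E$ lies in the open fourth quadrant.
\end{proof}

\begin{lemma}[Parabolic Arcs are Polar Graphs]\label{graph}
Let $\tau\in\overline T$, and write $m=Re^{i\phi}$ with $0\le\phi\le\pi$. At most one half-period is non-repelling. There is a real-analytic function $\alpha:(1,\infty)\to(0,\pi/2)$, with $\alpha(R)\to0$ as $R\to1$, such that
\begin{align*}
p_1\text{ is attracting}&\iff R>1\text{ and }\phi<\alpha(R),\\
p_1\text{ is parabolic}&\iff R>1\text{ and }\phi=\alpha(R).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{monotone}, $p_1$ is repelling on $S_3$, hence by symmetry on $S_2$, and also at all points of $T$ with $R\le1$. So if $p_1$ is not repelling, then $R>1$, that is, $|e_2-e_3|>|e_1-e_2|$. By the symmetries of $T$, whenever $\{j,k,l\}=\{1,2,3\}$,
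\begin{equation}\label{longest}
p_j\text{ is not repelling}\ \Longrightarrow\ |e_k-e_l|>|e_j-e_k|.
\end{equation}
The inequality is reversed when $j$ and $l$ are exchanged. This proves the first claim.

For $j=1$ and $k=3$, the inequality in \eqref{longest} reads $|m|>|m-1|$. It fails for $m=iR$, so $v(iR)>0$. For $R>1$, Lemma~\ref{monotone} now shows that $\phi\mapsto v(Re^{i\phi})$ has exactly one zero $\alpha(R)$, that this zero lies in $(0,\pi/2)$, and that $v$ passes there from negative to positive values. The function $\alpha$ is real-analytic by the implicit function theorem. Finally, $v(e^{i\epsilon})>0$ for $0<\epsilon<\pi$, so $\alpha(R)<\epsilon$ for $R$ close to $1$.
\end{proof}

\begin{corollary}\label{picture}
Every component of $\intX$ (respectively, of $Y$) is a Jordan domain in the sphere. It is bounded by two (respectively, three) disjoint simple real-analytic arcs, together with their endpoints, which lie in $\mathbb Q\cup\{\infty\}$. These arcs are the components of the set of parameters with a parabolic fixed point, and all other parameters have an attracting fixed point. Up to the modular group, the only components are the component $H_2\subset\intX$ containing $i$ and the component $H_3\subset Y$ containing $e^{i\pi/3}$.
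\end{corollary}

\begin{proof}
Let $A_j$ and $\mathcal C_j$ be the subsets of $\overline T$ on which $p_j$ is attracting and parabolic, respectively. By Lemma~\ref{graph} and symmetry, $\mathcal C_j$ is a simple real-analytic arc in $T$ with the same endpoints as $S_j$. The set $A_j$ consists of $S_j$ and the Jordan domain between $S_j$ and $\mathcal C_j$. The three sets $A_j\cup\mathcal C_j$ are disjoint, and by Theorem~\ref{BE} their union is $X\cap\overline T$.

A crosscut divides a Jordan domain into two Jordan domains. Removing the three sets from $T$ one after the other, we find that $H_3=Y\cap T$ is a Jordan domain with $\partial H_3=\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3\subset X$. So $H_3$ is a component of $Y$. It contains $e^{i\pi/3}$, because this point is fixed by the symmetries that permute the three disjoint sets.

The union $H_2$ of $A_3$ and its mirror image in the imaginary axis $S_3$ is a Jordan domain in $X$, and it contains $i$. Its boundary in $\HH$ consists of $\mathcal C_3$ and the mirror image of $\mathcal C_3$, and hence lies in $\partial Y$. So $H_2$ is a component of $\intX$.

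The modular group permutes the sides of $T$ cyclically. Therefore the modular images of $H_2$, $H_3$ and $\mathcal C_3$ cover $\HH$, and all the claims follow.
\end{proof}

\section{Koenigs Ratio and Ecalle Height}\label{invariants}

Ecalle heights are defined only in petals that $g$ preserves, so we first show that such petals exist.

\begin{lemma}[Invariant Directions]\label{directions}
At a parabolic fixed point $p$, the germ $g^{\circ2}$ is not the identity. Exactly two of its attracting directions are fixed by $g$, and they are exchanged by $z\mapsto2p-z$.
\end{lemma}

\begin{proof}
By \eqref{map}, the Hessian of $2yG$ has eigenvalues $1\pm|\mu|$, so repelling fixed points are saddles of $G$. By Theorem~\ref{BE} and Lemma~\ref{graph}, $p$ is a half-period, and the other critical points of $G$ on the torus are saddles. As $G\to+\infty$ at the lattice, $G$ attains its minimum on the torus at $p$, and only there.

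Choose a Euclidean coordinate $\xi$ centered at $p$ in which $g(\xi)=\overline\xi+O(\xi^2)$. The equation $\Im(g(\xi)-\xi)=0$ defines a real-analytic curve $\xi(x)$ with $\Re\xi(x)=x$ and $\Im\xi(x)=O(x^2)$. On this curve $\nabla G$ is real, so
\[
\delta(x):=g(\xi(x))-\xi(x)=-2y\,\frac{d}{dx}G(\xi(x)).
\]
Since the minimum is strict, $\delta(x)\sim-Cx^k$ with $C>0$ and $k$ odd. Since $\delta(x)=O(x^2)$, we have $k\ge3$. Along the curve, $g(\xi+\delta)-g(\xi)\sim\overline\delta=\delta$, and so $g^{\circ2}(\xi)-\xi\sim2\delta$. As $g^{\circ2}$ is holomorphic, it follows that
\[
g^{\circ2}(\xi)=\xi-2C\xi^k+O(\xi^{k+1}).
\]
Thus both real directions are attracting, and they are the only directions fixed by $\xi\mapsto\overline\xi$.
\end{proof}

Suppose that $\tau$ is not a center, and let $p$ be a non-repelling fixed point of $g$. From now on, $\mu$ stands for $\mu(p)$. Let $B\subset\CC$ be the basin of $p$ if $p$ is attracting, and the basin of one of the two invariant directions if $p$ is parabolic. The set $B$ is open, completely invariant, and unique up to $\Sigma$. Any two of its $\Sigma$-images are equal or disjoint. Its stabilizer in $\Sigma$ is generated by $z\mapsto2p-z$ if $p$ is an attracting half-period, and is trivial otherwise.

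We use the standard coordinates for $g^{\circ2}$ \cite[\S8, \S10]{Mi}. In the attracting case there is a unique holomorphic map $\kappa:B\to\CC$ with $\kappa\circ g^{\circ2}=|\mu|^2\kappa$ and $\kappa'(p)=1$, the \emph{Koenigs coordinate}. It is the limit of $|\mu|^{-2j}(g^{\circ2j}-p)$. In the parabolic case there is a holomorphic map $\Phi:B\to\CC$, univalent on a petal, with $\Phi\circ g^{\circ2}=\Phi+1$. This \emph{Fatou coordinate} is unique up to an additive constant. Applying uniqueness to $\overline{\kappa\circ g}/\mu$ and to $\overline{\Phi\circ g}$, we get
\[
\kappa\circ g=\overline{\mu\kappa},\qquad\Phi\circ g=\overline\Phi+\sigma,
\]
where $\sigma$ is a constant with $\Re\sigma=\frac12$.

The next lemma is Fatou's classical argument, adapted to $g$.

\begin{lemma}[Critical Points in the Basin]\label{fatou}
$B$ contains a critical point $c$ of $g$, with $\kappa(c)\ne0$ in the attracting case.
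\end{lemma}

\begin{proof}
The periodic function $g(z)-z$ is bounded outside small disjoint discs around the lattice points. So $g$ is unbounded on every path tending to $\infty$, and has no finite asymptotic value. Hence branches of $g^{-1}$ continue along all paths in $\CC$ that avoid the critical values.

In the attracting case, let $L(w)=\overline{\mu w}$, and let $\psi$ be the local inverse of $\kappa$ on a small disc $V$ around $0$, with $\psi(0)=p$. In the parabolic case, let $L(w)=\overline w+\sigma$, and let $\psi$ be the inverse of $\Phi$ from a right half plane $V$ into a petal. In both cases $g\circ\psi=\psi\circ L$.

Suppose that the lemma fails. Then $\psi(w)$ is never a critical value of $g$, except possibly for $w=0$ in the attracting case, and near that point $\psi$ is already defined. By the monodromy theorem, the formula $\psi=g^{-1}\circ\psi\circ L$ extends $\psi$ to $L^{-1}(V)$. The extension is again a right inverse of $\kappa$ or $\Phi$, with values in $B$. Repeating this, we obtain a non-constant entire function that omits $\Lambda_\tau$, contrary to Picard's theorem.
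\end{proof}

\begin{definition}[The two invariants of \cite{BMMS}]
In the attracting case, the \emph{Koenigs ratio} is
\[
\rho(\tau)=\frac{\kappa(g(c))}{\kappa(c)}=\overline\mu\,\frac{\overline{\kappa(c)}}{\kappa(c)}.
\]
At a center we put $\rho=0$. In the parabolic case, the \emph{critical Ecalle height} $h(\tau)$ is the height of $\Phi(g(c))$ above the axis $\Im w=\frac12\Im\sigma$ of the glide reflection $w\mapsto\overline w+\sigma$.
\end{definition}

Neither invariant depends on the choice of $B$ and $c$, because all choices are related by $\Sigma$. (If $z\mapsto 2p-z$ preserves $B$, it changes $\kappa$ into $-\kappa$.) Both are invariant under conformal conjugacy, and hence under the modular group.

Away from the centers, $\rho$ is real-analytic. Indeed, $c$ is a simple critical point: by \eqref{mult}, a multiple one would be a half-period, and so a super-attracting fixed point. Thus $p$ and $c$ depend real-analytically on $\tau$ by the implicit function theorem. So does $\kappa$, by the holomorphic dependence of Koenigs coordinates on parameters \cite[Remark~8.3]{Mi}, applied after complexifying $\Re\tau$ and $\Im\tau$. At the centers $\rho$ is continuous, since $|\rho|=|\mu|$.

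\section{Dynamical Parametrizations}\label{param}

We treat both invariants at once. In the parabolic case, we normalize $\Phi(c)=0$, so that $\sigma=\frac12+2ih$. In the attracting case, we put $\Phi=-\log(\kappa/\kappa(c))$, off the discrete set of zeros of $\kappa$, and $\sigma=-\log\rho$; these are defined modulo $2\pi i$. In both cases,
\begin{equation}\label{glide}
\Phi\circ g=\overline\Phi+\sigma,\qquad\Phi(c)=0,\qquad\sigma=a+ib\ \text{ with }a>0.
\end{equation}

\begin{lemma}[Deformation]\label{action}
The group $\RR^2$ acts on the set of parameters in $\intX\cup Y$ that are not centers, and the group $\{0\}\times\RR$ acts on the set of parabolic parameters, so that $(s,t)$ changes $\sigma=a+ib$ into
\[
\sigma'=e^sa+i(b+t).
\]
For each $\tau$, the parameter $(s,t)\cdot\tau$ is a real-analytic function of $(s,t)$.
\end{lemma}

\begin{proof}
The map
\[
\ell(w)=e^s\Re w+i\Big(\Im w+t\sin^2\frac{\pi\Re w}{2a}\Big)
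\]
is a quasiconformal diffeomorphism of $\CC$. It fixes $0$, commutes with vertical translations, and satisfies
\begin{equation}\label{shear}
\ell(\overline w+\sigma)=\overline{\ell(w)}+\sigma'.
\end{equation}
A change of branch, or an element of the stabilizer of $B$, changes $\Phi$ by a vertical translation. So the Beltrami coefficient of $\ell\circ\Phi$ is well defined on $B$, and we can spread it by $\Sigma$ to the images of $B$. Extend it by zero to the rest of $\CC$. The result is invariant under $\Sigma$ and, by \eqref{glide} and \eqref{shear}, under $g$. The measurable Riemann mapping theorem \cite{AB} gives a unique quasiconformal homeomorphism $f$ of $\CC$ with this coefficient that fixes $0$ and $1$. We define $(s,t)\cdot\tau=\tau'=f(\tau)$.

The group $f\Sigma f^{-1}$ is a discrete group of conformal automorphisms of $\CC$. Such an automorphism is a translation if it has no fixed point, and is $z\mapsto-z$ if it has order two and fixes $0$. Hence $f$ is odd, $f(z+1)=f(z)+1$ and $f(z+\tau)=f(z)+\tau'$. Since $f$ preserves orientation, $\tau'\in\HH$. The map $f\circ g_\tau\circ f^{-1}$ is therefore antiholomorphic with simple poles at $\Lambda_{\tau'}$, is odd, and commutes with the translations by $\Lambda_{\tau'}$. The same holds for $g_{\tau'}$. The complex conjugate of their difference is an odd elliptic function with at most one simple pole per period, so it vanishes. Thus
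\[
f\circ g_\tau\circ f^{-1}=g_{\tau'}.
\]

As $f$ is a topological conjugacy, $f(p)$ is a fixed point of the same kind as $p$, with basin $f(B)$ and critical point $f(c)$. The function $\ell\circ\Phi\circ f^{-1}$ is holomorphic, and satisfies \eqref{glide} for $g_{\tau'}$ with the constant $\sigma'$. In the parabolic case it is univalent on a petal. In the attracting case $\exp(-\ell\circ\Phi\circ f^{-1})$ extends univalently to a neighborhood of $f(p)$. So it is the function $\Phi$ of $\tau'$, and the invariant of $\tau'$ is $\sigma'$.

If $\ell',f'$ are constructed from $\tau'$ and $(s',t')$, then $\ell'\circ\ell$ is the map $\ell$ for $\tau$ and $(s+s',t+t')$. By uniqueness, $f'\circ f$ is the corresponding map $f$. This proves the group law.

Finally, the Beltrami coefficient of $\ell$ is $(q-1)/(q+1)$, with $q=e^s+\frac{\pi it}{2a}\sin\frac{\pi\Re w}{a}$. It extends holomorphically, with norm less than $1$, to complex $(s,t)$ near $\RR^2$. Normalized solutions depend holomorphically on such parameters \cite{AB}, so $f(\tau)$ is real-analytic in $(s,t)$.
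\end{proof}

\begin{corollary}\label{height}
On each parabolic arc $\mathcal C$, the map $h:\mathcal C\to\RR$ is a homeomorphism with real-analytic inverse.
\end{corollary}

\begin{proof}
For $\tau\in\mathcal C$, the map $t\mapsto(0,t)\cdot\tau$ is continuous, so its values lie in $\mathcal C$. It is injective, since $h((0,t)\cdot\tau)=h(\tau)+t/2$. Hence it is a homeomorphism onto an open subarc. The orbits partition the connected set $\mathcal C$ into open sets, so there is only one orbit.
\end{proof}

The degree of the Koenigs ratio is determined near the center.

\begin{lemma}[The Square and Hexagonal Tori]\label{center}
The parameters $\tau_0=i$ and $\tau_0=e^{i\pi/3}$ are isolated centers. Along a small circle around $\tau_0$, the winding number of $\rho$ about $0$ is $\pm2$ and $\pm3$, respectively.
\end{lemma}

\begin{proof}
Put $p=(1+i)/2$ and $n=3$ in the first case, and $p=(1+\tau_0)/3$ and $n=2$ in the second. The rotation of order $n+1$ about $p$ preserves the lattice. This forces $g(p)=p$, $\mu=0$ and $\wp(p)=0$. In terms of the Weierstrass invariants $\mathsf g_2,\mathsf g_3$, we get $u''(p)^2=-\mathsf g_3$ and $u'''(p)=\mathsf g_2/2$. The classical values \cite[\S23.5]{NIST} are
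\begin{alignat*}{3}
\mathsf g_2&=\Gamma(\tfrac14)^8/(16\pi^2)\approx189.1,&\quad\mathsf g_3&=0&\quad&\text{for }\tau_0=i,\\
\mathsf g_3&=\Gamma(\tfrac13)^{18}/(2\pi)^6\approx820.8,&\quad\mathsf g_2&=0&\quad&\text{for }\tau_0=e^{i\pi/3}.
\end{alignat*}
By the implicit function theorem, $p$ continues to an attracting fixed point $p(\tau)$ for $\tau$ near $\tau_0$.

\smallskip\noindent\textbf{Step 1: the multiplier is a local coordinate.}\quad
The heat equation $4\pi i\,\partial_\tau\theta_1=\theta_1''$ gives $4\pi i\,\partial_\tau u=u''+2uu'$. Evaluate $u$ and its $z$-derivatives at $p(\tau)$, and put $\chi=dp+\frac{u}{2\pi i}\,d\tau$. Then
\[
du=u'\chi+\frac{u''}{4\pi i}\,d\tau,\qquad du'=u''\chi+\frac{u'''+2(u')^2}{4\pi i}\,d\tau.
\]
The fixed point equation $\overline p-p=\frac y\pi u$ shows that $u/(2\pi i)$ is real, and its differential is $\overline\chi-\chi=\frac y\pi\,du$. At $\tau_0$ we have $u'=-\pi/y$, so $\overline\chi=\frac{yu''}{4\pi^2i}\,d\tau$. Substituting into $d\mu=\frac1\pi(u'\,dy+y\,du')$, we obtain
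\[
2iy\,d\mu=\frac{y^2\mathsf g_2}{4\pi^2}\,d\tau+\Big(1-\frac{y^3|\mathsf g_3|}{2\pi^3}\Big)d\overline\tau.
\]
The two coefficients are approximately $4.8$ and $1$ in the first case, and $0$ and $-7.6$ in the second. Their moduli differ, so $\tau\mapsto\mu$ is a local diffeomorphism at $\tau_0$. Hence $\tau_0$ is an isolated center, and $\mu$ has winding number $\pm1$ around it.

\smallskip\noindent\textbf{Step 2: the Koenigs ratio in terms of the multiplier.}\quad
Let $\tau\to\tau_0$. In the coordinate $\xi=z-p(\tau)$,
\[
\overline{g(\xi)}=\mu\xi+\nu\xi^n+O(\xi^{n+1})=:\mu\xi\,(1+\epsilon(\xi)),
\]
where $\nu$ tends to a non-zero limit. (For $n=3$ there is no quadratic term, since $p(\tau)$ is a half-period.) So there is a critical point $\xi=c\to0$ with $c^{n-1}\sim-\mu/(n\nu)$. It follows that $\epsilon(\xi)\sim-\frac1n(\xi/c)^{n-1}$, uniformly for $|\xi|\le|c|$. By induction, the orbit $c_j=g^{\circ j}(c)$ satisfies $|c_j|\le|2\mu|^j|c|$. Thus $c\in B$, and
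\[
\kappa(c)=\lim_{j\to\infty}\frac{c_{2j}}{|\mu|^{2j}}
=c\prod_{j\ge0}\big(1+\epsilon(c_{2j})\big)\overline{\big(1+\epsilon(c_{2j+1})\big)}\sim\Big(1-\frac1n\Big)c.
\]
Therefore $\rho\sim\overline\mu\,\overline c/c$, and $\rho^{n-1}\sim(\nu/\overline\nu)\,\overline\mu^{\,n}/\mu$. By Step~1, the winding number of $\rho$ is $\pm(n+1)/(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The critical points of $g$ form one $\Sigma$-orbit. They are fixed if $\tau$ is a center, and otherwise Lemma~\ref{fatou} shows that their orbits converge to non-repelling fixed points. With Corollary~\ref{picture}, this confirms that the hyperbolic locus is $\intX\cup Y$. Assertions (1) and (2) are then contained in Corollary~\ref{picture}, and (4) is Corollary~\ref{height}.

For (3), we may assume that $H=H_N$. Let $\tau_0\in H$ be the center from Lemma~\ref{center}, and let $D\subset H$ be a small closed disc around $\tau_0$ containing no other center. Let $W$ be the component of $\{\tau\in H:\rho(\tau)\ne0\}$ that contains $D\setminus\{\tau_0\}$.

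For $\tau\in W$, the orbit of $\tau$ is connected, so it lies in $W$. By Lemma~\ref{action},
\[
(s,t)\longmapsto\rho\big((s,t)\cdot\tau\big)=\exp\big(-e^sa-i(b+t)\big)
\]
is a local diffeomorphism, and is the universal covering of $\DD\setminus\{0\}$. So the orbit maps are local diffeomorphisms, the orbits are open, and $W$ is a single orbit. Thus $W$ is the quotient of $\RR^2$ by a subgroup of $\{0\}\times2\pi\ZZ$, and $\rho:W\to\DD\setminus\{0\}$ is a covering.

The set $\{\tau\in W:|\rho(\tau)|<\min_{\partial D}|\rho|\}$ is the image of a half plane $\{s>s_0\}$, so it is connected. It meets $D$ and avoids $\partial D$, so it lies in $D$. Every boundary point of $W$ in $H$ is a zero of $\rho$; hence it lies in $D$, and equals $\tau_0$. So $W\cup\{\tau_0\}$ is open and closed in $H$. It is therefore all of $H$, and $\tau_0$ is the only center.

Since $H$ is simply connected, $\partial D$ generates the fundamental group of $W=H\setminus\{\tau_0\}$. The degree of the covering is then the absolute value of the winding number of $\rho$ along $\partial D$, which is $N$ by Lemma~\ref{center}. Filling in the puncture gives the branched covering in (3).
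\end{proof}

\begin{remark}
The center has to be excluded from the assertion of real-analyticity, here and in \cite[Lemma~3.2]{BMMS}. Indeed, $|\rho|=|\mu|$ is comparable to $|\tau-\tau_0|$. If $\rho$ were differentiable at $\tau_0$, its differential would be invertible, and its local degree would be $\pm1$.
\end{remark}

\end{document}
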